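# In a strongly interacting long Josephson junction, the ratio 2NV/U controls self-trapping

Claude

*Autonomous unpublished manuscript*

**Abstract** Evidence for self-trapping in long, strongly interacting bosonic Josephson junctions has so far been numerical. We prove that it occurs in a Bose-Hubbard chain of $N$ atoms with repulsion $U$ and a single-site barrier of height $V$, with error bounds uniform in the length of the chain. For a high barrier, the imbalance follows an explicit pseudospin Hamiltonian with coupling $\Lambda=2NV/U$. If $\Lambda>1$, every hard-core state loaded into one well keeps an imbalance of at least $\sqrt{1-\Lambda^{-2}}$ over a number of tunneling times that diverges with $V$ and $N$. Both the threshold and the bound are optimal among criteria valid for all fillings and initial states. For small $\Lambda$ the long-time average of the imbalance is $O(\sqrt\Lambda)$, so increasing the repulsion releases the gas. Under the ground-state loading protocol, the Gross-Pitaevskii imbalance is $O(N^{-1/2})$ at all times and misses the trapped regime.

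## 1 Introduction

A Bose gas loaded into one side of a symmetric double well either tunnels across or stays self-trapped. Two-mode mean-field theory separates these outcomes by an energy argument [1, 2], and both have been observed [3]. A long junction with strong repulsion has neither a condensate nor only two modes, so that argument does not apply.

McLain, Alcala and Carr [4] studied this regime in the Bose-Hubbard chain

$$
H=-J\sum_{j=-\ell}^{\ell-1}\left(b_j^\dagger b_{j+1}+\mathrm{h.c.}\right)+UD+Vn_0,\qquad D=\frac12\sum_{j=-\ell}^{\ell}n_j(n_j-1). \tag{1}
$$

The wells are $j<0$ and $j>0$. They prepared the ground state with the right well raised to the barrier height, and then lowered that well. Their simulations of up to 55 sites showed self-trapping at large $U$ where the Gross-Pitaevskii equation (GPE) showed none. They proposed a many-body energy ratio, evaluated numerically on the initial state, as a diagnostic.

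Other work approaches this regime from several sides. In the two-mode quantum model, self-trapping has a finite lifetime at every finite $N$ [5]. Multi-orbital simulations find large departures from the two-mode picture [6] and, recently, strongly suppressed tunneling for ten strongly repulsive atoms in a box [7]. Few-boson simulations show that tunneling returns near fermionization [8]. Polo et al. [9] treated small imbalances by Luttinger-liquid theory and solved the limit of infinite repulsion. To our knowledge, there is no proof of self-trapping in a long junction at strong finite repulsion, nor a formula for its threshold.

We supply both for a high barrier. Table 1 compares the result with the familiar one.

**Table 1** *Two-mode and long junctions.* Here $Z=N_L-N_R$ and $M=\ell+1$; the weights $s_k$ and operator $W$ are defined in Section 2.1. In both rows, a ratio above one traps a fully imbalanced state.

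| Junction | Tunneling amplitude | Interaction term | Energy ratio |
|---|---|---|---|
| Two-mode condensate [1] | $E_J$ | $E_CZ^2/4$ | $NE_C/(4E_J)$ |
| Long, strongly repulsive | $2J^2s_k/(VM)$ for mode $k$ | $-4J^2ZW/(UM)$ | $2NV/U$ |

Section 2 describes the initial states, states the results and compares them with mean-field theory. Section 3 contains the proofs, and Section 4 summarizes what is settled and what remains open.

## 2 Results and Discussion

### 2.1 Initial states and the energy ratio

We set $\hbar=J=1$, fix $\nu>0$, and assume $\nu\ell\le N\le\ell$, which includes unit filling of one well. Define

$$
z=\frac{N_L-N_R}{N},\qquad \Lambda=\frac{2NV}{U},\qquad \tau=\frac{2t}{VM},\qquad \varepsilon=\frac1V+\frac1{\sqrt N}.
$$

The tunneling time is $\tau\sim1$. Constants $C$ depend only on $\nu$ and on an upper bound for $\Lambda$, unless stated otherwise. No relation between $V$ and $N$ is assumed.

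Let $P_0$ project onto states with no multiply occupied site. We call a normalized $N$-atom state $\Psi_0$ a *left-well state* if

$$
\|(1-P_0)\Psi_0\|\le 2\Lambda/V,\qquad \langle 1-z\rangle_{\Psi_0}\le 8/V. \tag{2}
$$

Every state supported in the left well with at most one atom per site qualifies.

So does the state prepared in [4], the ground state of $H+VN_R$. Indeed, the hopping term has norm at most $2N$, and placing the atoms on distinct left sites gives energy zero. The ground energy therefore lies in $[-2N,0]$, and the eigenvalue equation gives

$$
\|(UD+V(n_0+N_R))\Psi_0\|\le4N .
$$

The two terms are nonnegative and commute, so each obeys this bound separately. Now (2) follows from $1-P_0\le D$ and $N(1-z)=n_0+2N_R$.

On the range of $P_0$ we use Jordan-Wigner fermions $c_j$. Label the sites of well $\alpha=L,R$ by $x=|j|$, and introduce the standing waves

$$
c_{\alpha k}=\sqrt{2/M}\,\sum_{x=1}^{\ell}\sin(\pi kx/M)\,c_{\alpha x},\qquad s_k=\sin^2(\pi k/M),\qquad 1\le k\le\ell .
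$$

Let $n_k=n_{Lk}+n_{Rk}$, and let $\sigma_k^{x,y,z}$ be the Pauli bilinears in $(c_{Lk},c_{Rk})$. Then $Z=\sum_k\sigma_k^z$, and we set

$$
S=\sum_ks_kn_k,\qquad T=\sum_ks_k\sigma^x_k,\qquad W=\sum_ks_k\sigma_k^z,\qquad K=-T-\Lambda zW. \tag{3}
$$

The operator $K$ will be the effective Hamiltonian. At $U=\infty$, each fermion tunnels resonantly between matching levels of the two wells. Virtual double occupancy shifts those levels by an amount that depends on the population of each well. The ratio $\Lambda$ compares this detuning with the tunneling amplitude.

### 2.2 Dynamic regimes

**Theorem 1.** *Let a left-well state $\Psi_0$ evolve under (1), and let $\psi=P_0\Psi_0/\|P_0\Psi_0\|$.*

*(a) Effective dynamics. For all $\tau\ge0$,*

$$
\left|\langle z\rangle_\tau-\langle e^{iK\tau}ze^{-iK\tau}\rangle_\psi\right|\le C\varepsilon e^{C\tau}.
$$

*(b) Self-trapping. Let $\Lambda>1$ and $0\le z_1<z_*:=\sqrt{1-\Lambda^{-2}}$. With $C$ also depending on $\Lambda$ and $z_1$,*

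$$
\mathrm{Prob}_\tau(z\le z_1)\le C\varepsilon(1+\tau).
$$

*(c) Release. For all $\tau>0$,*

$$
\left|\frac1\tau\int_0^\tau\langle z\rangle_{\tau'}\,d\tau'\right|\le C\sqrt{\Lambda+1/\tau}+C\varepsilon(1+\tau).
$$

Part (b) gives trapping for $\tau\ll\min(V,\sqrt N)$. In the limit $V,N\to\infty$, taken in any order at fixed $\Lambda>1$, the gas is trapped at every finite $\tau$.

Part (c) shows that a high barrier alone does not hold the gas on this time scale. For the protocol of [4], at every filling considered, the change from an almost vanishing to an almost complete average imbalance thus takes place at $V$ of order $U/N$. Raising $U$ at fixed $V$ and $N$ removes the trapping, which is the large-$N$ counterpart of the few-body effect in [8].

At $\Lambda=0$, a filled left well evolves under $K$ with imbalance $\ell^{-1}\sum_k\cos(2s_k\tau)$. This tends to $\mathcal J_0(\tau)\cos\tau$, where $\mathcal J_0$ is the Bessel function. Its time average decays as $\tau^{-1/2}$, so that power in (c) is optimal.

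The constants in the trapping criterion are optimal as well.

**Theorem 2.** *Fix $\Lambda\ne1$, and put $z_{\rm turn}=z_*$ if $\Lambda>1$ and $z_{\rm turn}=-1$ if $\Lambda<1$. There is a time $\tau_*$, depending only on $\Lambda$, with the following property. For every $\delta>0$ there are $\nu>0$ and left-well states with $N=\lceil\nu\ell\rceil$ such that*

$$
\limsup_{V,\ell\to\infty}\left|\langle z\rangle_{\tau_*}-z_{\rm turn}\right|\le\delta .
$$

Thus $U=2NV$ is the exact asymptotic boundary of the region where all left-well states are trapped at all fillings. On the other side of it, some of them cross the barrier almost completely.

### 2.3 Comparison with mean-field theory

The discrete GPE used in [4] is

$$
i\dot\beta_j=-\beta_{j+1}-\beta_{j-1}+U|\beta_j|^2\beta_j+V\delta_{j0}\beta_j,\qquad \sum_j|\beta_j|^2=N .
$$

As there, it is started from its own ground state with the right well raised.

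**Theorem 3.** *The mean-field imbalance satisfies, at all times,*

$$
|z_{\rm MF}(t)|\le\sqrt{\frac{2\Lambda(1+2/V)}{\nu N}} .
$$

For $\Lambda>1$, the same protocol therefore gives a vanishing imbalance in mean-field theory and an imbalance of at least $z_*$ in the many-body problem, as $V,N\to\infty$. This proves, for high barriers, the failure of the GPE reported in [4]. The failure begins with the loading: the GPE assigns the gas a chemical potential of order $U\gg V$, and the gas spills over the barrier.

## 3 Materials and Methods

We may assume that $\varepsilon$ is small, since Theorem 1 is otherwise trivial. We use $\ell/U\le C/V$ throughout.

We also use a standard fact about Sylvester equations [10]. If $A,A'$ are Hermitian and $\min\operatorname{spec}A-\max\operatorname{spec}A'\ge\gamma>0$, then $AY-YA'=F$ has the unique solution $Y=\int_0^\infty e^{-rA}Fe^{rA'}dr$. Hence

$$
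\|Y\|\le\|F\|/\gamma. \tag{4}
$$

### 3.1 Elimination of double occupancy

Let $P_\perp=1-P_0$, $B=P_\perp HP_0$ and $H_F=P_0HP_0-B^\dagger B/U$. The Jordan-Wigner transformation gives

$$
H_F=-\sum_j(c_j^\dagger c_{j+1}+\mathrm{h.c.})+Vn_0-\frac2U\sum_jA_j^\dagger A_j,\qquad A_j=c_j(c_{j+1}-c_{j-1}), \tag{5}
$$

with $c_{\pm M}=0$. This is the known strong-coupling Hamiltonian [11]. We need an error bound valid for times much longer than $\ell$.

**Lemma 1.** *In the $N$-atom sector, $\|(e^{-iHt}-e^{-iH_Ft})P_0\|\le C\varepsilon(1+\tau)$.*

*Proof.* Let $P_1$ and $P_2$ project onto $D=1$ and $D\ge2$, and write $H_1=H-UD$.

In the Fock basis, $B=P_1B$ and $P_2H_1P_1$ have bounded entries. Each has at most $4\ell$ nonzero entries per column. Each has at most four per row, because the reverse hop must start at a multiply occupied site. The Schur test gives

$$
\|B\|+\|P_2H_1P_1\|\le C\sqrt\ell. \tag{6}
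$$

Next we show that

$$
\|P_1H_1B-BH_1P_0\|\le C(\sqrt\ell+V). \tag{7}
$$

Split $P_1=\sum_j\pi_j$ according to the position of the doubly occupied site. In $\pi_j(H_1B-BH_1P_0)$, every term of $H_1$ that avoids the sites $j-1,j,j+1$ cancels. At most four bonds remain, each contributing $O(1)$. The barrier contributes $O(V)$, and only if $|j|\le1$. The ranges of the $\pi_j$ are orthogonal, so summing squared norms gives (7).

We have $P_\perp HP_\perp\ge U-2N$ on the range of $P_\perp$, and $H_F\le2N+V$. These spectra are separated by at least $U/2$. Let $Y$ solve

$$
P_\perp HP_\perp Y-YH_F=-B .
$$

By (4), $\|Y\|\le C\sqrt\ell/U\le C\varepsilon$. The operator $Y_1=Y+B/U$ solves the same equation with right side $F/U$, where

$$
F=P_\perp H_1B-BH_F .
$$

By (6) and (7), $\|P_1F\|\le C(\sqrt\ell+V)$ and $\|P_2F\|\le C\ell$. Hence $\|Y_1\|\le C(\ell+V)/U^2$.

Now project the equation for $Y_1$ with $P_1$ and apply (4) again:

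$$
\|P_1Y_1\|\le\frac2U\left(\frac{\|P_1F\|}{U}+\|P_1H_1P_2\|\,\|Y_1\|\right)\le\frac{C(\sqrt\ell+V)}{U^2}.
$$

Finally,

$$
H(P_0+Y)-(P_0+Y)H_F=B^\dagger P_1Y_1 .
$$

Its norm is at most $C(\ell+V\sqrt\ell)/U^2\le C\varepsilon/(NV)$. Duhamel's formula, with $t=VM\tau/2$, completes the proof. ∎

### 3.2 Commutator estimates

In the next step we control observables rather than states. We use a fermionic version of the quantum Lipschitz constant of [12], whose growth under local dynamics was studied in [13].

A *factor* is an operator $c(f)$ or $c^\dagger(f)$ for a normalized orbital $f$. We need three definitions.

- A polynomial has *size* at most $\mu$ if it is a linear combination of products of at most six factors, with absolute coefficients summing to at most $\mu$.
- A Hermitian $G$ has *strength* at most $\delta$ if, for every factor $c$, the commutator $[G,c]$ has size at most $\delta$ using products of at most three factors.
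- $\operatorname{Lip}O=\sup_c\|[c,O]\|$, with the supremum over factors and the norm on the full fermionic Fock space.

In $z=Z/N$, the denominator is always the fixed number $N$. Thus $\operatorname{Lip}z\le1/N$. The second quantization $\Gamma(g)$ of a one-body matrix $g$ has size at most the trace norm $\|g\|_1$. For Hermitian $g$ it has strength at most $\|g\|$.

**Lemma 2.** *Let $G$ have strength at most $\delta$ and $R$ have size at most $\mu$.*

*(i) $\|[R,O]\|\le6\mu\operatorname{Lip}O$.*

*(ii) If $R$ is written with products of at most four factors, then $[G,R]$ has size at most $4\delta\mu$.*

*(iii) $\operatorname{Lip}(e^{i\theta G}Oe^{-i\theta G})\le e^{3\delta|\theta|}\operatorname{Lip}O$.*

*(iv) For Hermitian $O$ and $\chi\in C_c^\infty(\mathbb R)$, $\operatorname{Lip}\chi(O)\le C_\chi\operatorname{Lip}O$.*

*Proof.* Parts (i) and (ii) are the Leibniz rule. For (iii), write $O_\theta=e^{i\theta G}Oe^{-i\theta G}$. Then

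$$
\partial_\theta[c,O_\theta]=i[G,[c,O_\theta]]+i[[c,G],O_\theta].
$$

The first term generates a unitary conjugation, and the second has norm at most $3\delta\operatorname{Lip}O_\theta$. Grönwall's inequality applies. Part (iv) follows from Fourier inversion and $\|[c,e^{ipO}]\|\le|p|\,\|[c,O]\|$. ∎

### 3.3 Averaging over the motion inside the wells

The level spacing in a well is at most of order $1/\ell$, so a term-by-term perturbation expansion has small denominators. We avoid them with two exact identities. The second uses a bilocal generator, a device from long-range deformations of integrable chains [14, 15].

Let $H_0$ be the hopping inside the two wells. Work in one well, with $c_0=c_M=0$, and define

$$
j_y=i(c_{y+1}^\dagger c_y-c_y^\dagger c_{y+1}),\qquad \Pi_y=2n_y-(c_{y+1}^\dagger c_{y-1}+\mathrm{h.c.}),\qquad \rho_y=\frac{y+1/2}{M},
$$

$$
F_y=\sum_{x\le y}n_x-\rho_yN_\alpha,\qquad \Xi_\alpha=\sum_{y=1}^{\ell-1}{:}F_yj_y{:}\,,\qquad \Gamma(d)=\frac12\sum_{y=1}^{\ell-1}(1-\rho_y)j_y .
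$$

Colons denote normal ordering, and the last equation defines a one-well matrix $d$ with $\|d\|\le1$. Also put $I_\alpha=\sum_{x=1}^\ell A_x^\dagger A_x$ and $S_\alpha=\sum_ks_kn_{\alpha k}$.

**Lemma 3.** *The identities*

$$
i[H_0,\Gamma(d)]=n_1-\frac2MS_\alpha,\qquad i[H_0,\Xi_\alpha]=I_\alpha-\frac4M(N_\alpha-1)S_\alpha \tag{8}
$$

*hold exactly. The operator $\Xi_\alpha$ has size at most $2\ell^2$ and strength at most $4\ell$.*

*Proof.* The equation of motion $i[H_0,c_x]=i(c_{x+1}+c_{x-1})$ gives

$$
i[H_0,F_y]=-j_y,\qquad i[H_0,j_y]=\Pi_y-\Pi_{y+1}\qquad(1\le y<\ell).
$$

We have $\Pi_1=2n_1$ and $\Pi_\ell=2n_\ell$. The one-body matrix of $4S_\alpha$ is four minus the square of the hopping matrix, so

$$
\sum_{y=1}^\ell\Pi_y+n_1+n_\ell=4S_\alpha .
$$

Summation by parts now yields

$$
\sum_{y=1}^{\ell-1}(1-\rho_y)(\Pi_y-\Pi_{y+1})=2n_1-\frac4MS_\alpha,
$$

which is the first identity.

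Normal ordering commutes with the free evolution. Use $F_y-F_{y-1}=n_y-N_\alpha/M$ and $F_\ell=-F_0=N_\alpha/(2M)$, and sum by parts again:

$$
i[H_0,\Xi_\alpha]=-\sum_y{:}j_y^2{:}+\sum_y{:}n_y\Pi_y{:}-\frac4M{:}N_\alpha S_\alpha{:}\,.
$$

Here

$$
{:}j_y^2{:}=-2n_yn_{y+1},\qquad {:}n_y\Pi_y{:}=-(c_{y+1}^\dagger n_yc_{y-1}+\mathrm{h.c.}),\qquad {:}N_\alpha S_\alpha{:}=(N_\alpha-1)S_\alpha .
$$

The first two sums therefore combine to $I_\alpha$, proving the second identity.

Write $F_y=\Gamma(\varphi_y)$ and $j_y=\Gamma(\iota_y)$. The matrix $\varphi_y$ is diagonal with entries in $[-1,1]$, and $\|\iota_y\|_1=2$. This gives the size bound. Moreover,

$$
[c(f),\Xi_\alpha]=\sum_yj_y\,c(\varphi_yf)+\sum_xn_x\,c\Big(\sum_y\varphi_y(x)\iota_yf\Big).
$$

The matrix $\sum_y\varphi_y(x)\iota_y$ has norm at most two. Each of the two sums thus has size at most $2\ell$. ∎

Let $\mathcal A$ be the algebra generated by the mode operators $n_k$ and $\sigma_k^{x,y,z}$.

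**Lemma 4.** *There is a number-conserving unitary $\mathcal U$ such that*

$$
\mathcal U^\dagger H_F\,\mathcal U=H_c+\frac2{VM}K+R,
$$

*where $H_c$ commutes with $\mathcal A$ and, for every operator $O$,*

$$
\|[R,O]\|\le\frac{C\varepsilon}{V}\operatorname{Lip}O,\qquad \|\mathcal UO\mathcal U^\dagger-O\|\le\frac{CN}{V}\operatorname{Lip}O. \tag{9}
$$

*Proof.* We first decouple the barrier site. The one-body matrix in (5) is $h_d+w$, where

$$
h_d=h_0+V|0\rangle\langle0|,\qquad w=-|0\rangle\langle v|-|v\rangle\langle0| .
$$

Here $H_0=\Gamma(h_0)$, and $v$ is the sum of the two site vectors adjacent to the barrier. Put

$$
u=(V-h_0)^{-1}v,\qquad a=|0\rangle\langle u|-|u\rangle\langle0| .
$$

Then $\|a\|_1\le C/V$ and $[a,h_d]=w$. Differentiating $e^{-\theta a}(h_d+\theta w)e^{\theta a}$ gives

$$
e^{-a}(h_d+w)e^a=h_d-\int_0^1\theta e^{-\theta a}[a,w]e^{\theta a}d\theta=h_d+\frac2V|0\rangle\langle0|-\frac1V|v\rangle\langle v|+O(V^{-2}),
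$$

with the error in trace norm.

The interaction in (5) has size at most $C/V$. The rotation changes each of its orbitals by $O(1/V)$, and so changes the interaction by a polynomial of size $O(V^{-2})$. Before rotation, the interaction differs from $-(2/U)(I_L+I_R)$ only at $|j|\le1$, by a polynomial of size $C/U\le C\varepsilon/V$. Therefore

$$
e^{-\Gamma(a)}H_Fe^{\Gamma(a)}=H_0+(V+2/V)n_0+H_p+R_1,
$$

$$
H_p=-\frac1V\Gamma(|v\rangle\langle v|)-\frac2U(I_L+I_R),
$$

where $R_1$ has size at most $C\varepsilon/V$.

We next average $H_p$. With $\sigma^x$ exchanging the wells, define

$$
G=\frac1V\Gamma\big((1+\sigma^x)\otimes d\big)+\frac2U(\Xi_L+\Xi_R),
$$

$$
\bar H_p=-\frac2{VM}(S+T)-\frac8{UM}\sum_\alpha(N_\alpha-1)S_\alpha .
$$

Since $|v\rangle\langle v|=(1+\sigma^x)\otimes|1\rangle\langle1|$, Lemma 3 gives $i[H_0,G]=\bar H_p-H_p$. The generator $G$ commutes with the barrier occupation $n_0$. It has strength at most $C/V$ and size at most $CN/V$. Both $H_p$ and $\bar H_p$ have size at most $C/V$.

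Set $H_\theta=\theta H_p+(1-\theta)\bar H_p$. Differentiating $e^{-i\theta G}(H_0+H_\theta)e^{i\theta G}$ gives

$$
e^{-iG}(H_0+H_p)e^{iG}=H_0+\bar H_p+\int_0^1e^{-i\theta G}\,i[H_\theta,G]\,e^{i\theta G}d\theta .
$$

By Lemma 2(ii), $[H_\theta,G]$ has size at most $C/V^2$.

Take $\mathcal U=e^{\Gamma(a)}e^{iG}$, and let $R$ be the last integral plus $e^{-iG}R_1e^{iG}$. Lemma 2(i) and (iii) give the first bound in (9). The second follows from

$$
\|\mathcal UO\mathcal U^\dagger-O\|\le\|[\Gamma(a),O]\|+\|[G,O]\| .
$$

Finally, $2\sum_\alpha N_\alpha S_\alpha=(N_L+N_R)S+ZW$. Hence $\bar H_p-2K/(VM)$ is a function of the mode occupations $n_k$. So is $H_0$, and these terms together with $(V+2/V)n_0$ form $H_c$. ∎

### 3.4 Proof of Theorem 1

Put $\Phi(\tau)=\mathcal U^\dagger e^{-iH_Ft}\psi$. For $O\in\mathcal A$, Lemma 4 gives

$$
\left|\langle O\rangle_{\Phi(0)}-\langle O\rangle_\psi\right|+\left|\frac{d}{d\tau}\langle O\rangle_\Phi-\langle i[K,O]\rangle_\Phi\right|\le C\varepsilon N\operatorname{Lip}O. \tag{10}
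$$

By (2), $\|\Psi_0-\psi\|\le C\varepsilon$. For $O=z$, or $O=\chi(z)$ with $\chi\in C_c^\infty$ fixed, Lemma 1 and (9) then give

$$
\left|\langle O\rangle_\tau-\langle O\rangle_{\Phi(\tau)}\right|\le C\varepsilon(1+\tau). \tag{11}
$$

We will also need to count slow modes. From $s_k\ge4\min(k,M-k)^2/M^2$, for $\lambda>0$,

$$
\#\{k:s_k<\lambda\}\le M\sqrt\lambda,\qquad \sum_k\frac1{\max(s_k,\lambda)}\le\frac{2M}{\sqrt\lambda}. \tag{12}
$$

Take $\sqrt\lambda=N/(8M)$. The modes with $s_k<\lambda$ hold at most $N/4$ fermions, and the barrier holds at most one. Thus, in the $N$-particle sector,

$$
S\ge s_{\min}N,\qquad s_{\min}=\nu^2/512. \tag{13}
$$

**Part (a).** The strength of $K$ is at most $1+4\Lambda\ell/N$. By Lemma 2(iii), the observable $O(\tau')=e^{iK(\tau-\tau')}ze^{-iK(\tau-\tau')}$ has $\operatorname{Lip}O(\tau')\le e^{C\tau}/N$ for $0\le\tau'\le\tau$. Apply (10) to it. Its explicit time derivative cancels the commutator with $K$. Integration and (11) give the claim.

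**Part (b).** The operator

$$
Q=\frac{T+\Lambda zW-\Lambda S}{N}
$$

commutes with $K$, and satisfies $\|Q\|\le C$ and $\operatorname{Lip}Q\le C/N$. We show that $Q$ stays near zero, and that this prevents the imbalance from crossing a strip around $z_1$. All remaining operator norms in this part are taken in the $N$-particle sector.

*Step 1: $Q$ stays small.* Write $T=T_++T_+^\dagger$, with $T_+=\sum_ks_kc_{Lk}^\dagger c_{Rk}$. Then

$$
\|T_+\psi\|\le\sum_k\|c_{Rk}\psi\|\le\sqrt{\ell\langle N_R\rangle_\psi},\qquad [T_+,T_+^\dagger]=\sum_ks_k^2\sigma_k^z\le N .
$$

Consequently $\|T\psi\|^2\le C(N^2\langle1-z\rangle_\psi+N)$. The operators $z,W,S$ commute, and $|zW-S|\le2N(1-z)$. Since $\langle1-z\rangle_\psi\le C\varepsilon$, we obtain $\langle Q^2\rangle_\psi\le C\varepsilon$. Applying (10) to $Q^2$ gives

$$
\langle Q^2\rangle_{\Phi(\tau)}\le C\varepsilon(1+\tau). \tag{14}
$$

*Step 2: a forbidden strip.* Because $z_1<z_*$, we can choose $\delta>0$ with $z_1+\delta<1$ and

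$$
\kappa=\Lambda-\sqrt{1+\Lambda^2z_1^2}-3\Lambda\delta>0 .
$$

Let $\Theta$ project onto $|z-z_1|\le3\delta$. On its range, $zW\le z_1W+3\delta S$. Diagonalizing each $2\times2$ block also gives

$$
T+\Lambda z_1W\le\sqrt{1+\Lambda^2z_1^2}\;S .
$$

With (13), these inequalities imply

$$
\Theta Q\Theta\le-2\eta\,\Theta,\qquad \eta=\kappa s_{\min}/2. \tag{15}
$$

Let $E$ project onto $|Q|\le\eta$. Choose a smooth $\omega$, supported in the strip and equal to one on $[z_1-\delta,z_1+2\delta]$. The operator $Y=\omega(z)E$ satisfies

$$
\Theta Q\Theta\,Y-YQ=\Theta[Q,\omega(z)]E .
$$

By Lemma 2, $\|[Q,\omega(z)]\|=\|[T,\omega(z)]\|/N\le C/N$. By (15), the spectra of $\Theta Q\Theta$ on the range of $\Theta$ and of $Q$ on the range of $E$ are separated by $\eta$. Applying (4) to their negatives gives

$$
\|\omega(z)E\|\le C/N. \tag{16}
$$

*Step 3: an almost conserved indicator.* Choose $\chi,\xi\in C_c^\infty$ with values in $[0,1]$. Require $\chi=1$ on $[-1,z_1]$ and $\chi=0$ above $z_1+\delta$. Require $\xi=1$ on $[-\eta/2,\eta/2]$ and $\xi=0$ outside $[-\eta,\eta]$. Define

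$$
X=\xi(Q)\chi(z)\xi(Q)\in\mathcal A .
$$

Lemma 2(iv) gives $\operatorname{Lip}X\le C/N$.

Since $T$ changes $z$ by $\pm2/N$, for $N\ge2/\delta$ we have

$$
[K,\chi(z)]=\omega(z)[K,\chi(z)]\omega(z),\qquad \|[K,\chi(z)]\|\le C .
$$

As $K$ commutes with $\xi(Q)$, (16) implies $\|[K,X]\|\le C/N^2$. By (10),

$$
\langle X\rangle_{\Phi(\tau)}\le\langle X\rangle_\psi+C\varepsilon(1+\tau). \tag{17}
$$

In any state $\phi$, we have $\|(1-\xi(Q))\phi\|^2\le4\langle Q^2\rangle_\phi/\eta^2$. The triangle inequality therefore gives

$$
\langle X\rangle\le2\langle\chi(z)\rangle+C\langle Q^2\rangle,\qquad \langle\chi(z)\rangle\le2\langle X\rangle+C\langle Q^2\rangle .
$$

Markov's inequality gives $\langle\chi(z)\rangle_\psi\le C\varepsilon$, so the first bound yields $\langle X\rangle_\psi\le C\varepsilon$. The second, with (14) and (17), yields $\langle\chi(z)\rangle_{\Phi(\tau)}\le C\varepsilon(1+\tau)$. Equation (11) proves (b).

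**Part (c).** Put $\lambda=\Lambda+1/\tau$. We may assume $\lambda\le1$, since the claim is otherwise trivial. Define

$$
O=\frac1N\sum_k\gamma_k\sigma_k^y,\qquad \gamma_k=\frac1{\max(s_k,\lambda)} .
$$

Then $\|O\|\le C/\sqrt\lambda$ by (12), and $\operatorname{Lip}O\le1/(N\lambda)$. The Pauli relations and (12) give

$$
i[-T,O]=\frac2N\sum_ks_k\gamma_k\sigma_k^z=2z+O(\sqrt\lambda)
$$

in operator norm. They also give

$$
\|[zW,O]\|\le\frac{2\|W\|}{N^2}\sum_k\gamma_k+\frac{2\|z\|}{N}\sum_ks_k\gamma_k\le\frac C{\sqrt\lambda}.
$$

Integrating (10) over $[0,\tau]$, we find

$$
\left|\frac1\tau\int_0^\tau\langle z\rangle_{\Phi(\tau')}\,d\tau'\right|\le C\left(\sqrt\lambda+\frac{\Lambda+1/\tau}{\sqrt\lambda}+\frac\varepsilon\lambda\right).
$$

Since $1/\lambda\le\tau$, equation (11) finishes the proof. ∎

### 3.5 Proof of Theorem 2

Fill the $N$ left modes closest to $k=M/2$. They satisfy $1-s_k\le(\pi N/2M)^2$. The evolution under $K$ keeps one fermion in each of these doublets, so it acts on $N$ spins. Replacing each $s_k$ by one gives

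$$
K_0=-\sum_k\sigma_k^x-\frac\Lambda N\Big(\sum_k\sigma_k^z\Big)^2 .
$$

On the Fock space of these $2N$ orbitals, $K_0$ has strength at most $1+4\Lambda$, and $K-K_0$ has size at most $C_\Lambda N(N/M)^2$. By Lemma 2 and Duhamel's formula, the imbalances under $K$ and $K_0$ differ by at most $C_\Lambda(N/M)^2e^{C_\Lambda\tau}$. The constant $C_\Lambda$ is independent of $\nu$.

We use the standard mean-field theorem [16]: for identical spins with a bounded pair interaction scaled by $1/N$, initially in a symmetric product state, the one-spin state converges at each fixed time to the Hartree solution.

Here the Hartree Hamiltonian is $-\sigma^x-2\Lambda m_z\sigma^z$. The Bloch vector $m$ starts at $(0,0,1)$ and satisfies $\dot m_z=-2m_y$, $|m|=1$ and $m_x+\Lambda m_z^2=\Lambda$. Hence

$$
\dot m_z^2=4(1-m_z^2)\left[1-\Lambda^2(1-m_z^2)\right].
$$

The starting point is not stationary. For $\Lambda\ne1$, the next zero of the right side below one is $z_{\rm turn}$. It is a simple zero, so it is reached at a finite time $\tau_*$.

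Choose $\nu$ so that $C_\Lambda\nu^2e^{C_\Lambda\tau_*}\le\delta$. Then let $V,\ell\to\infty$ and apply Theorem 1(a). ∎

### 3.6 Proof of Theorem 3

Let $L=2\ell+1$. The GPE conserves

$$
\mathcal E=-2\operatorname{Re}\sum_j\bar\beta_j\beta_{j+1}+\frac U2\sum_j|\beta_j|^4+V|\beta_0|^2 .
$$

The initial state minimizes $\mathcal E+V\sum_{j>0}|\beta_j|^2$. Comparison with the uniform state gives $\mathcal E\le UN^2/(2L)+VN$. The hopping energy is at least $-2N$, so at all times

$$
\sum_j\left(|\beta_j|^2-N/L\right)^2\le\frac{2(V+2)N}{U}=\Lambda(1+2/V).
$$

Now $Nz_{\rm MF}=-\sum_j\operatorname{sgn}(j)\,(|\beta_j|^2-N/L)$. The Cauchy-Schwarz inequality and $\ell\le N/\nu$ give the result. ∎

## 4 Conclusions

We have proved that a long Bose-Hubbard junction self-traps at strong repulsion, and that the GPE misses this under the loading protocol of [4]. The numerical diagnostic of that work is replaced, for high barriers, by the explicit ratio $\Lambda=2NV/U$. The condition $\Lambda>1$ traps every left-well state with imbalance at least $\sqrt{1-\Lambda^{-2}}$, and no weaker condition on $\Lambda$ does so at all fillings. The trapping comes from virtual double occupancy and disappears at infinite repulsion.

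The results are asymptotic. They require large $V/J$ and $N$, with $U$ at least of order $NV$, and the constants are not optimized to certify the small systems simulated in [4]. For a particular state at fixed filling, we locate the loss of trapping only up to a constant factor in $\Lambda$, and we do not exclude a small residual imbalance below $\Lambda=1$. Theorem 1(a) reduces the finite-$\tau$ form of both questions to the pseudospin Hamiltonian (3). The true lifetime may also exceed our lower bound, and determining it would require carrying the averaging to higher order.
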